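\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newenvironment{question}{\par\vspace{5pt}\noindent\textbf{Question.}\itshape}{\par\vspace{5pt}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cone}{\mathbf{c}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
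\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title[Homotopy and diffeomorphism type of arrangement complements]{Homotopy type and diffeomorphism type of arrangement complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S22, 52C35, 57K20, 57R80}

\begin{abstract}
We prove that central hyperplane arrangements of $\CC^\ell$ with homotopy-equivalent complements have diffeomorphic complements. We also prove that two arrangements of $n$ lines of $\CC\PP^2$ with isomorphic fundamental groups become homotopy-equivalent once $n$ generic lines are added to each of them. For planes of $\CC^3$, the fundamental group is therefore a complete invariant of the diffeomorphism type of the complement, up to this stabilization.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a finite set of hyperplanes of $\CC^\ell$ or of $\CC\PP^{\ell-1}$, and let $M(\A)$ be the complement of their union. An arrangement of $\CC^\ell$ is \emph{central} when its hyperplanes contain the origin. It is then the \emph{cone} over a projective arrangement $\PP\A$, and $M(\A)\cong M(\PP\A)\times\CC^*$. We write $\cone\A$ for the cone over a projective arrangement $\A$. Four invariants are attached to an arrangement. From the finest to the coarsest, they are the homeomorphism type of its embedding, the homeomorphism type of its complement, the homotopy type of this complement, and its fundamental group.

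The intersection lattice determines the cohomology ring of the complement~\cite{OS} but not the fundamental group~\cite{Ryb}, so it determines none of the four. Their mutual relations have mostly been studied for lines of $\CC\PP^2$, with negative answers. Falk~\cite{Falk} found line arrangements with homotopy-equivalent complements and different lattices. These complements are not homeomorphic, by a theorem of Jiang and Yau~\cite{JY}. Guerville-Ball\'e~\cite{GB} then showed that fixing the lattice does not help. There are \emph{Zariski pairs} (same lattice, different embeddings) whose complements are homotopy-equivalent. He also gave Zariski pairs which are \emph{$\pi_1$-equivalent}, meaning that their complements have isomorphic fundamental groups.

Few positive results are available. By Randell~\cite{Ran}, the topology is constant along a deformation with constant lattice. Eschenbrenner and Falk~\cite{EF} obtained diffeomorphic complements with different lattices from parallel connections, in rank at least four. Williams~\cite{Wil} proved that $\pi_1$-equivalent line arrangements are homotopy-equivalent when the group is a direct product of free groups. This leaves the two lower steps of the hierarchy to be understood.

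\begin{question}
Does the homotopy type of the complement of a central arrangement determine its diffeomorphism type? For a line arrangement, does the fundamental group determine the homotopy type?
\end{question}

We answer the first part positively, in every dimension and with no assumption on the lattices.

\begin{thmA}
Two central arrangements of $\CC^\ell$ have diffeomorphic complements if and only if they have homotopy-equivalent complements.
\end{thmA}

Thus the rigidity found by Jiang and Yau disappears when one passes to cones. The complements in $\CC^3$ of the pair of Falk are diffeomorphic, and so are those of the homotopy-equivalent Zariski pairs of~\cite{GB}. We answer the second part after a stabilization, with an explicit bound and for arbitrary groups.

\begin{thmB}
Let $\A$ and $\A'$ be $\pi_1$-equivalent arrangements of $n$ lines of $\CC\PP^2$. Add $N\geq n$ generic lines to each of them. The resulting arrangements have homotopy-equivalent complements, and their cones have diffeomorphic complements.
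\end{thmB}

Theorem~B follows from Theorem~\ref{thm:homotopy}. That theorem gives a combinatorial class of arrangements whose homotopy type is determined, among all line arrangements, by the fundamental group. Every arrangement is contained in one of this class. We do not know whether the added lines are necessary, and the second part of the Question remains open without them. For arbitrary finite $2$-complexes, the fundamental group and the Euler characteristic do not determine the homotopy type~\cite{Dun}. The usual remedy is to add $2$-spheres. It cannot be applied here, since an arrangement complement has no spherical class in degree two.

Theorem~A is proved in Section~\ref{sec:diffeo}. We first cancel the factor $\CC^*$ up to homotopy, using the Orlik--Solomon algebra. We then put it back as $\RR\times S^1$. The factor $\RR$ brings the projective complement into the stable range of Mazur~\cite{Maz} and Wall~\cite{Wall}, whose method we follow, and the factor $S^1$ kills the Whitehead torsion. Theorem~B is proved in Section~\ref{sec:homotopy}. The point is that the tori around the double points of the added lines can play the role of the missing spheres. This is a relative version of the stabilization argument behind Whitehead's lemma. In Section~\ref{sec:examples}, we apply both theorems to known pairs.

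\section{Diffeomorphism type of central arrangements}\label{sec:diffeo}

\subsection{Cancelling the circle}\mbox{}

Let $\A$ be a non-empty central arrangement of $\CC^\ell$. A \emph{circuit} of $\A$ is a minimal subset whose defining forms are linearly dependent. The relation ``belonging to a common circuit'' generates a partition $\A=\A_1\sqcup\dots\sqcup\A_c$. The arrangement $\A$ is the product of the essential arrangements defined by the $\A_i$ and of an empty arrangement in some $\CC^j$. Viewing each $\A_i$ as an essential arrangement and setting $Y(\A)=\CC^j\times\prod_i M(\PP\A_i)$, we have
\begin{equation}\label{eq:split}
M(\A)\cong Y(\A)\times(\CC^*)^c,\qquad M(\PP\A)\cong Y(\A)\times(\CC^*)^{c-1}.
\end{equation}

\begin{rmk}\label{rmk:cancel}
Let $\Gamma$ be a group, and let $\rho:\Gamma\times\ZZ^c\to\ZZ^c$ be a morphism whose restriction to $\ZZ^c$ is bijective. Then $\ker\rho$ projects isomorphically onto $\Gamma$. If $\Gamma=\pi_1(Y)$ for a connected manifold $Y$, the cover of $Y\times(\CC^*)^c$ associated with $\ker\rho$ is a bundle over $Y$ with fiber $\CC^c$. It is thus homotopy-equivalent to $Y$.
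\end{rmk}

\begin{lem}\label{lem:circle}
Let $\A$ and $\A'$ be non-empty central arrangements. If $M(\A)$ and $M(\A')$ are homotopy-equivalent, then so are $M(\PP\A)$ and $M(\PP\A')$.
\end{lem}

\begin{proof}
Let $E$ be the exterior algebra over $\QQ$ on generators $e_H$, for $H\in\A$. The meridians identify $H_1(M(\A);\ZZ)$ with $\ZZ^\A$. For $z\in\ZZ^\A$, let $\iota_z$ be the graded derivation of $E$ of degree $-1$ such that $\iota_z(e_H)=z_H$, and set $\partial=\iota_{(1,\dots,1)}$. By~\cite{OS}, the ring $H^*(M(\A);\QQ)$ is the quotient of $E$ by the ideal generated by the elements $\partial e_C$, where $C$ is a circuit and $e_C$ is the corresponding monomial. Let $D(\A)$ be the set of all $z$ such that $\iota_z$ descends to this quotient. This subgroup of $H_1(M(\A);\ZZ)$ is preserved by homotopy equivalences.

We claim that $z\in D(\A)$ if and only if $z$ is constant on every circuit. For a circuit $C$, we have
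\[
\iota_z\partial e_C=\sum_{\{H,K\}\subset C}\pm(z_H-z_K)\,e_{C\setminus\{H,K\}}.
\]
The sets $C\setminus\{H,K\}$ are independent. They define pairwise distinct flats, because the union of two of them has rank $|C|-1$. The cohomology is a direct sum indexed by the flats, and the monomial of an independent set is a non-zero element of the summand of its flat~\cite[Chapter~3]{OT}. The monomials above are therefore linearly independent in cohomology, which proves the claim.

Hence $D(\A)$ consists of the vectors which are constant on each $\A_i$. In other words, it is the subgroup $H_1((\CC^*)^c;\ZZ)$ given by~\eqref{eq:split}. Let $f:M(\A)\to M(\A')$ be a homotopy equivalence. Since $f_*D(\A)=D(\A')$, the number $c$ is the same for both arrangements. Let $\rho':\pi_1(M(\A'))\to\ZZ^c$ be the projection given by~\eqref{eq:split}. Then $\rho'\circ f_*$ is bijective on $\pi_1((\CC^*)^c)$. The map $f$ lifts to a homotopy equivalence between the covers associated with $\ker(\rho'\circ f_*)$ and $\ker\rho'$. By Remark~\ref{rmk:cancel}, $Y(\A)$ and $Y(\A')$ are homotopy-equivalent, and we conclude by~\eqref{eq:split}.
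\end{proof}

\subsection{Thickening the projective complement}\mbox{}

We use four classical results of differential topology.
\begin{enumerate}[(T1)]
\item On a smooth closed subvariety of complex dimension $k$ of an affine space, the squared distance to a generic point is a proper Morse function whose critical points have index at most $k$~\cite{AF}. They form a discrete real algebraic set, so they are finite in number.
\item Let $V$ and $V'$ be parallelizable manifolds of the same dimension, with $V$ connected and non-compact. Every map $V\to V'$ is homotopic to an immersion~\cite{Phi}.
\item The product of a compact $h$-cobordism with $S^1$ has trivial Whitehead torsion~\cite{KS}.
\item A smooth compact connected $h$-cobordism of dimension at least $6$ with trivial Whitehead torsion is diffeomorphic to a product~\cite{Ker}.
\end{enumerate}

\begin{prop}\label{prop:thick}
Let $V$ and $V'$ be smooth, connected and parallelizable complex affine varieties of dimension $k\geq2$. If $f:V\to V'$ is a homotopy equivalence, then $f\times\id:V\times\CC^*\to V'\times\CC^*$ is homotopic to a diffeomorphism.
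\end{prop}

\begin{proof}
Let $\varphi$ be a function on $V$ given by (T1). The function $\varphi(v)+s^2$ on $V\times\RR$ is a proper Morse function with the same indices. Let $W$ be a sublevel set containing all its critical points in its interior. It is a compact manifold of dimension $2k+1$, whose interior is diffeomorphic to $V\times\RR$ by a map homotopic to the inclusion.

Let $\Phi_t$ be the flow of minus the gradient, and set $K=\bigcap_{t\geq0}\Phi_t(W)$. This compact set is the union of the descending manifolds of the critical points. It is thus a finite union of submanifolds of dimension at most $k$. The flow identifies $W\setminus K$ with $\partial W\times[0,\infty)$. Since $K$ has codimension at least $k+1\geq3$, the boundary $\partial W$ is connected and $\pi_1(\partial W)\to\pi_1(W)$ is an isomorphism. We define $W'\subset V'\times\RR$ in the same way, and we may take it as large as we wish.\\

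\noindent$\bullet$ \emph{An embedding.} By (T2), the map $f\times\id_\RR$ is homotopic to an immersion, which we restrict to $j:W\to\operatorname{int}W'$. As $2k<2k+1$, transversality provides a $C^1$-small perturbation of $j$ which is injective on $K$. It is still an immersion, so it embeds a neighborhood of $K$. This neighborhood contains $\Phi_t(W)$ for $t$ large. After replacing $j$ by $j\circ\Phi_t$, we may assume that $j$ is an embedding. It is also a homotopy equivalence.\\

\noindent$\bullet$ \emph{An $h$-cobordism.} Let $C=W'\setminus\operatorname{int}j(W)$. It is a deformation retract of $W'\setminus j(K)$, and $j(K)$ has codimension at least $3$. So $\pi_1(C)\to\pi:=\pi_1(W')$ is an isomorphism. It follows that the inclusions of $j(\partial W)$ and of $\partial W'$ in $C$ induce isomorphisms of fundamental groups. By excision,
\[
H_*(C,j(\partial W);\ZZ\pi)\cong H_*(W',j(W);\ZZ\pi)=0.
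\]
The chain complex of the pair $(C,j(\partial W))$ over $\ZZ\pi$ is thus contractible, and so is its dual. Poincar\'e--Lefschetz duality gives $H_*(C,\partial W';\ZZ\pi)=0$. Hence $C$ is an $h$-cobordism.\\

\noindent$\bullet$ \emph{A diffeomorphism.} The $h$-cobordism $C\times S^1$ has dimension $2k+2\geq6$. By (T3) and (T4), it is a product. So $W'\times S^1$ is obtained from $j(W)\times S^1$ by adding a collar, and $j\times\id$ is homotopic to a diffeomorphism $W\times S^1\to W'\times S^1$. We restrict it to the interiors and identify $\RR\times S^1$ with $\CC^*$.
\end{proof}

\subsection{Homotopy-equivalent central arrangements}\mbox{}

The following statement contains Theorem~A, the case of the empty arrangement being trivial.

\begin{thm}\label{thm:diffeo}
For two non-empty central arrangements $\A$ and $\A'$ of $\CC^\ell$, the following properties are equivalent:
\begin{enumerate}[(I)]
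\item $M(\A)$ and $M(\A')$ are homotopy-equivalent,
\item $M(\PP\A)$ and $M(\PP\A')$ are homotopy-equivalent,
\item $M(\A)$ and $M(\A')$ are diffeomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (III) implies (I), and (I) implies (II) by Lemma~\ref{lem:circle}. Assume (II). If $\ell\leq2$, the projective complements are two points, or two spheres with the same number of punctures, so they are diffeomorphic. If $\ell\geq3$, they are affine open subsets of $\CC^{\ell-1}$, and in particular they are parallelizable. Proposition~\ref{prop:thick} then gives (III).
\end{proof}

\begin{cor}\label{cor:diffeo}
Two central arrangements of $\CC^\ell$ have diffeomorphic complements in each of the following cases:
\begin{enumerate}
\item their complements are homeomorphic,
\item they are $\pi_1$-equivalent and their complements are aspherical,
\item they are complexifications of real arrangements with isomorphic oriented matroids.
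\end{enumerate}
\end{cor}

\begin{proof}
In each case the complements are homotopy-equivalent. In the last one, this is a theorem of Salvetti~\cite{Sal}.
\end{proof}

\begin{rmk}
In the third case, Bj\"orner and Ziegler~\cite{BZ} proved that the complements are homeomorphic. The theorem of Randell gives a diffeomorphism only when the two arrangements can be deformed into each other.
\end{rmk}

\section{Homotopy type of line arrangements}\label{sec:homotopy}

\subsection{Components and models}\mbox{}

In this section, $\A$ is an arrangement of $n\geq1$ lines of $\CC\PP^2$. A \emph{multiple point} is a point lying on at least three lines. The relation ``passing through a common multiple point'' generates a partition of $\A$, whose classes are the \emph{components} of $\A$ (compare~\cite{Fan}). We denote their number by $s(\A)$. A line $L\notin\A$ is \emph{generic} for $\A$ if it contains no intersection point of $\A$. It is then a component of $\A\cup\{L\}$. Adding several generic lines means adding them one after the other.

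Let $L$ be generic for $\A$. By the Lefschetz theorem, $M(\A)$ is obtained up to homotopy from $L\cap M(\A)$ by attaching $2$-cells~\cite{Lib,DP}. A \emph{model} of $\A$ is a finite $2$-complex $X$ with a single vertex, together with a map of pairs
\[
(X,X^{(1)})\longrightarrow(M(\A),L\cap M(\A))
\]
which is a homotopy equivalence on both terms. Such a complex has $n-1$ edges. By Randell's isotopy theorem~\cite{Ran}, the pair on the right is unchanged when $\A\cup\{L\}$ is deformed with constant lattice. In particular, the choice of $L$ is irrelevant.

We denote by $X_1\boxtimes X_2$ the $2$-skeleton of $X_1\times X_2$. This operation is associative and commutative. The next lemma is a homotopy version of the theorem of Oka and Sakamoto~\cite{OkS}, and we use their way of placing the two curves. Statements of this kind for real arrangements appear in~\cite{Falk,Wil}.

\begin{lem}\label{lem:union}
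Let $\B_1$ and $\B_2$ be arrangements of lines of $\CC^2=\CC\PP^2\setminus L_\infty$. Assume that each line of $\B_1$ meets each line of $\B_2$ at a point of $\CC^2$ lying on no other line. If $X_i$ is a model of $\B_i\cup\{L_\infty\}$, then $X_1\boxtimes X_2$ is a model of $\B_1\cup\B_2\cup\{L_\infty\}$.
\end{lem}

\begin{proof}
Move $\B_1$ and $\B_2$ by two independent affine transformations. The pairs of transformations which preserve the assumption form a non-empty Zariski open set of a connected group, on which the lattice is constant. We may therefore assume that the lines of $\B_1$ and $\B_2$ are respectively
\[
x=\alpha_i+\varepsilon\beta_i\,y\qquad\text{and}\qquad y=\alpha'_j+\varepsilon\beta'_j\,x.
\]
Here the $\alpha_i$ are distinct points close to $-1/2$, the $\alpha'_j$ are distinct points close to $1/2$, and $\varepsilon$ is as small as we wish. Then $\B_1$ lies in $\{|x|<\max(1,|y|)\}$ and its intersection points satisfy $|y|>1$. The symmetric properties hold for $\B_2$.

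Let $D$ be the closed unit disc, and set $F_1=D\setminus\{\alpha_i\}$ and $F_2=D\setminus\{\alpha'_j\}$. The complement $M$ of $\B_1\cup\B_2$ is the union of
\[
Q=M\cap(D\times D),\quad O_1=M\cap\{|y|\geq\max(1,|x|)\},\quad O_2=M\cap\{|x|\geq\max(1,|y|)\}.
\]
The intersection $O_1\cap O_2=\{|x|=|y|\geq1\}$ retracts by deformation on the torus $\partial D\times\partial D\subset Q$. Up to homotopy, $M$ is thus obtained by gluing $O_1$ and $O_2$ to $Q$ along the two faces of the bidisc.

For $y\in D$, choose a diffeomorphism $h_y$ of $D$ which is the identity near $\partial D$ and sends each $\alpha_i+\varepsilon\beta_iy$ to $\alpha_i$. We take it smooth in $y$, and such that $(x,y)\mapsto h_y(x)$ is $C^1$-close to the first projection. Define $h'_x$ symmetrically. The map $(x,y)\mapsto(h_y(x),h'_x(y))$ is a diffeomorphism of $D\times D$. It identifies $Q$ with $F_1\times F_2$, and $Q\cap O_1$ with $F_1\times\partial D$.

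The region defining $O_1$ does not meet $\B_2$. So the projection $y:O_1\to\{|y|\geq1\}$ is a locally trivial fibration outside the ordinates of the intersection points of $\B_1$. Let $\Delta\subset\{|y|\geq1\}$ be a closed topological disc which contains these ordinates in its interior and meets $\partial D$ only at $1$. Let $O_\Delta\subset O_1$ be its preimage. Lifting deformation retractions of the bases, we see that the inclusions
\[
(F_1\times\partial D)\cup O_\Delta\subset O_1\qquad\text{and}\qquad O_\Delta\subset M_1:=\CC^2\setminus\B_1
\]
are homotopy equivalences. The two pieces on the left meet along $F_1\times\{1\}$, which is a deformation retract of the section of $M_1$ by the generic line $y=1$. We argue likewise for $O_2$. Hence $M$ is homotopy-equivalent to $F_1\times F_2$, with $M_1$ glued along $F_1\times\{1\}$ and $M_2$ glued along $\{1\}\times F_2$. Replacing $(M_i,F_i)$ by $(X_i,X_i^{(1)})$, we obtain
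\[
X_1\cup\big(X_1^{(1)}\times X_2^{(1)}\big)\cup X_2=X_1\boxtimes X_2.
\]

Finally, the line $x=y$ is generic. Its intersection with $M$ retracts by deformation on a punctured disc contained in $Q$. The left half of this disc maps to $F_1$ by a homotopy equivalence and to $F_2$ by a null-homotopic map, and conversely for the right half. So this line corresponds to $X_1^{(1)}\vee X_2^{(1)}$, which is the $1$-skeleton of $X_1\boxtimes X_2$.
\end{proof}

We identify a finite presentation with its $2$-complex. For $P=\langle x_1,\dots,x_a\mid r_1,\dots,r_b\rangle$, we denote by $P[N]$ the complex $P\boxtimes S^1\boxtimes\dots\boxtimes S^1$, with $N$ circles. Explicitly,
\[
P[N]=\big\langle x_1,\dots,x_a,t_1,\dots,t_N\ \big|\ r_1,\dots,r_b,\ [x_i,t_j],\ [t_j,t_l]\ \ (j<l)\big\rangle .
\]

\begin{prop}\label{prop:model}
Let $\A$ be an arrangement of $n$ lines with $s$ components, and let $X_1,\dots,X_s$ be models of these components. Set $P=X_1\boxtimes\dots\boxtimes X_s$ and $G_0=\pi_1(P)$.
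\begin{enumerate}
\item The complex $P[s-1]$ is a model of $\A$.
\item The presentation $P$ has $a=n-s$ generators and $b\leq\binom a2$ relators. Moreover $H_1(G_0;\ZZ)\cong\ZZ^a$ and $H_2(G_0;\ZZ)\cong\ZZ^b$.
\item The integers $n$ and $s$, and the isomorphism class of $G_0$, depend only on the group $\pi_1(M(\A))$.
\end{enumerate}
\end{prop}

\begin{proof}\mbox{}

\noindent$\bullet$ (1): Assume $s\geq2$. Let $\A_1$ be the first component, and let $X$ be a model of $\A_2=\A\setminus\A_1$. Any $L\in\A_1$ is generic for $\A_2$. Send a line of $\A_2$ to infinity. By Lemma~\ref{lem:union}, $X\boxtimes S^1$ is a model of $\A_2\cup\{L\}$. Now send $L$ to infinity. By the same lemma, $X_1\boxtimes X\boxtimes S^1$ is a model of $\A$. We conclude by induction on $s$.\\

\noindent$\bullet$ (2): The number of generators is clear. The complex $P[s-1]$ has $n-1$ edges and first homology $\ZZ^{n-1}$, so its cellular boundary maps vanish. Thus $H_1(P)\cong\ZZ^a$ and $H_2(P)\cong\ZZ^b$, and $H^2(P;\QQ)$ is a quotient of $H^2(M(\A);\QQ)$. It is therefore spanned by products of classes of degree one, whence $b\leq\binom a2$. These products come from $G_0$, so the Hopf surjection $H_2(P)\to H_2(G_0)$ is also injective.\\

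\noindent$\bullet$ (3): Let $G=\pi_1(M(\A))=G_0\times\ZZ^{s-1}$. Its abelianization is $\ZZ^\A/(1,\dots,1)$, which determines $n$. Let $\Rad\subset H_1(G;\ZZ)$ be the set of all $z$ such that the contraction $\iota_z$ vanishes on the kernel of the cup product $\bigwedge^2H^1(G;\QQ)\to H^2(G;\QQ)$. As $H^2(G;\QQ)$ injects into $H^2(M(\A);\QQ)$, this kernel is spanned by the elements $(e_H-e_K)\wedge(e_H-e_L)$, where $H,K,L$ are three concurrent lines~\cite{OS}. The contraction $\iota_z$ kills such an element if and only if $z_H=z_K=z_L$. So $\Rad$ consists of the classes of the vectors which are constant on each component. It has rank $s-1$, which determines $s$.

By the K\"unneth formula, the kernel above lies in $\bigwedge^2H^1(G_0;\QQ)$. Hence $\Rad$ contains the direct summand $\ZZ^{s-1}$ of $H_1(G;\ZZ)$, and the two coincide. Let $\psi:G_0\times\ZZ^{s-1}\to G'_0\times\ZZ^{s-1}$ be an isomorphism between the groups of two arrangements, and let $\rho'$ be the second projection of the target. Since $\psi$ preserves $\Rad$, the morphism $\rho'\circ\psi$ is bijective on $\ZZ^{s-1}$. By Remark~\ref{rmk:cancel}, we get $G_0\cong\ker(\rho'\circ\psi)\cong G'_0$.
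\end{proof}

\subsection{Exchanging relators}\mbox{}

Let $\Lambda$ be a ring. Two $q$-tuples of elements of a left $\Lambda$-module are \emph{equivalent} if they are related by a matrix of $\GL_q(\Lambda)$. We denote by $\langle S\rangle$ the submodule generated by a tuple $S$.

Given a presentation of a group $\Gamma$, the boundary of each $2$-cell in the universal cover is a vector of the free $\ZZ\Gamma$-module on the generators. We call it the \emph{class} of the relator. Its coordinates are the Fox derivatives of the relator. The following fact is standard.

\begin{lem}\label{lem:chains}
Let $X$ and $X'$ be two finite presentations of $\Gamma$ on the same generators, inducing the same map from the free group onto $\Gamma$. If the tuples of the classes of their relators are equivalent over $\ZZ\Gamma$, then $X$ and $X'$ are homotopy-equivalent.
\end{lem}

\begin{proof}
The assumption gives an isomorphism $g:C_2(\widetilde X)\to C_2(\widetilde X')$ which commutes with the boundary maps. The identity of the $1$-skeleton extends to a cellular map $X\to X'$. On each $2$-cell, this extension can be modified by any element of $\pi_2(X')$, that is by any $2$-cycle of $\widetilde X'$. So we can choose it to induce $g$. It then induces isomorphisms on the fundamental groups and on the chain complexes of the universal covers, and Whitehead's theorem applies.
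\end{proof}

The next lemma is the key step. The elements $c_k$ are not redundant, as the class of a trivial relator would be. They only become so after multiplication by the ideal $I$, and this is enough to exchange two tuples which agree modulo $I$.

\begin{lem}\label{lem:exchange}
Let $I$ be a two-sided ideal of $\Lambda$. Let $S$ be a tuple of elements of a left $\Lambda$-module, and let $c$, $u$ and $u'$ be three $p$-tuples of elements of this module. We assume that, for every $k$:
\begin{enumerate}
\item $Ic_k\subset\langle S\rangle$,
\item $u'_k-u_k\in\langle S\rangle+\sum_l Iu_l$,
\item $u_k\in\langle S,u'\rangle$.
\end{enumerate}
Then the tuples $(S,c,u)$ and $(S,c,u')$ are equivalent.
\end{lem}

\begin{proof}
The tuple $(S,c,u)$ is equivalent to $(S,c+u,u)$. By (1), we have $Iu_l\subset\langle S,c+u\rangle$ for every $l$. By (2), each $u'_k-u_k$ then lies in $\langle S,c+u\rangle$, so the tuple is equivalent to $(S,c+u,u')$. By (3), the latter is equivalent to $(S,c,u')$.
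\end{proof}

\begin{thm}\label{thm:presentations}
Let $G_0$ be a group with $H_1(G_0;\ZZ)\cong\ZZ^a$ and $H_2(G_0;\ZZ)\cong\ZZ^b$. Let $P$ and $P'$ be two presentations of $G_0$, each with $a$ generators and $b$ relators. If
\[
\binom N2\geq a+b\qquad\text{and}\qquad\binom{N-1}2\geq a,
\]
then $P[N]$ and $P'[N]$ are homotopy-equivalent.
\end{thm}

\begin{proof}
Write $P=\langle x_1,\dots,x_a\mid r\rangle$ and $P'=\langle y_1,\dots,y_a\mid r'\rangle$. Choose words such that $y_i=Y_i(x)$ and $x_i=X_i(y)$ in $G_0$. Add to $P[N]$ the generators $y_i$ and the relators $y_iY_i(x)^{-1}$. Add to $P'[N]$ the generators $x_i$ and the relators $x_iX_i(y)^{-1}$. These are elementary expansions, so the homotopy types are unchanged. We now have two presentations of $G_0\times\ZZ^N$ on the same generators $x,y,t$. By Lemma~\ref{lem:chains}, it suffices to compare the classes of their relators.\\

\noindent$\bullet$ \emph{The two tuples.} Let $\Lambda=\ZZ[G_0\times\ZZ^N]$. Let $I_0$ be the augmentation ideal of $\ZZ G_0$, and set $I=\Lambda I_0$. This is a two-sided ideal, since the $t_j$ are central. Let $C_0$ be the free $\ZZ G_0$-module on the symbols $e_{x_i}$ and $e_{y_i}$, and let $C$ be the free $\Lambda$-module on the same symbols. Define the linear map $d:C\to I$ by $d(e_g)=g-1$, and set $Z=C_0\cap\ker d$. As each of the families $x$ and $y$ generates $G_0$, we have
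\begin{equation}\label{eq:generation}
I=d\Big(\sum_i\Lambda e_{x_i}\Big),\qquad C_0=Z+\sum_i\ZZ G_0\,e_{x_i}=Z+\sum_i\ZZ G_0\,e_{y_i}.
\end{equation}

Let $u$ be the tuple of the classes of the relators $r$ and $y_iY_i(x)^{-1}$. Let $u'$ be that of the relators $r'$ and $x_iX_i(y)^{-1}$. Each has $a+b$ entries and generates the $\ZZ G_0$-module $Z$. For $\xi\in C$, set
\[
\delta_j(\xi)=(1-t_j)\,\xi+d(\xi)\,e_{t_j},\qquad c_{jl}=(1-t_l)\,e_{t_j}-(1-t_j)\,e_{t_l}.
\]
The maps $\delta_j$ are $\Lambda$-linear. The class of $[g,t_j]=gt_jg^{-1}t_j^{-1}$ is $\delta_j(e_g)$, and the class of $[t_j,t_l]$ is $c_{jl}$. We must prove that
\[
\big(u,\ \delta_j(e_{x_i}),\ c_{jl}\big)\qquad\text{and}\qquad\big(u',\ \delta_j(e_{y_i}),\ c_{jl}\big)
\]
are equivalent. We use the following two identities, which follow directly from the definitions:
\begin{align}
d(\xi)\,c_{jl}&=(1-t_l)\,\delta_j(\xi)-(1-t_j)\,\delta_l(\xi)&&\text{for }\xi\in C,\label{eq:cube}\\
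\delta_j(\zeta)&=(1-t_j)\,\zeta&&\text{for }\zeta\in Z.\label{eq:cycle}
\end{align}

\noindent$\bullet$ \emph{Replacing $u$ by $u'$.} Taking coinvariants in $0\to Z\to C_0\to I_0\to0$ gives the exact sequence
\[
0\longrightarrow H_2(G_0)\longrightarrow Z/I_0Z\longrightarrow\ZZ^{2a}\longrightarrow H_1(G_0)\longrightarrow0.
\]
So $Z/I_0Z$ is free abelian of rank $a+b$, and both $u$ and $u'$ project to bases of it. After changing $u'$ by a matrix of $\GL_{a+b}(\ZZ)$, we have $u'_k-u_k\in I_0Z=\sum_lI_0u_l$ for every $k$.

Since $\binom N2\geq a+b$, we can form a tuple $c$ with $a+b$ of the elements $c_{jl}$. Let $S$ consist of the other $c_{jl}$ and of all the $\delta_j(e_{x_i})$. Condition (1) of Lemma~\ref{lem:exchange} follows from~\eqref{eq:generation} and~\eqref{eq:cube}. We have just obtained Condition (2). Condition (3) holds because $u'$ generates $Z$. So we can replace $u$ by $u'$.\\

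\noindent$\bullet$ \emph{Replacing the $\delta_j(e_{x_i})$ by the $\delta_j(e_{y_i})$.} We do this for one index $j$ at a time. Both families $(x_i-1)$ and $(y_i-1)$ project to bases of $I_0/I_0^2\cong\ZZ^a$. So there is a tuple $\eta$, obtained from $(e_{y_i})$ by a matrix of $\GL_a(\ZZ)$, such that $d(\eta_i-e_{x_i})\in I_0^2=\sum_kI_0(x_k-1)$. This means that
\begin{equation}\label{eq:eta}
\eta_i-e_{x_i}\in Z+\sum_kI_0\,e_{x_k}.
\end{equation}

Since $\binom{N-1}2\geq a$, we can form a tuple $c$ with $a$ of the elements $c_{lm}$, where $l$ and $m$ are both different from $j$. Let $S$ consist of all the entries of the current tuple, except those of $c$ and the $\delta_j(e_{x_i})$. It contains $u'$, so $\langle S\rangle$ contains $Z$. For each $l\neq j$, it also contains either all the $\delta_l(e_{x_i})$ or all the $\delta_l(e_{y_i})$. By~\eqref{eq:generation} and~\eqref{eq:cycle}, we get $\delta_l(C)\subset\langle S\rangle$ for $l\neq j$, and $\delta_j(Z)\subset\langle S\rangle$.

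We apply Lemma~\ref{lem:exchange} to the tuples $(\delta_j(e_{x_i}))$ and $(\delta_j(\eta_i))$. Condition (1) follows from~\eqref{eq:cube}. Condition (2) is obtained by applying $\delta_j$ to~\eqref{eq:eta}, and Condition (3) by applying $\delta_j$ to the last equality of~\eqref{eq:generation}. Finally, a matrix of $\GL_a(\ZZ)$ turns $(\delta_j(\eta_i))$ into $(\delta_j(e_{y_i}))$. Once every $j$ has been treated, we have reached the second tuple.
\end{proof}

\subsection{$\pi_1$-equivalent line arrangements}\mbox{}

\begin{thm}\label{thm:homotopy}
Let $\A$ be an arrangement of $n$ lines such that $s(\A)\geq\frac n2+1$. For any line arrangement $\A'$, the following properties are equivalent:
\begin{enumerate}[(I)]
\item $\A$ and $\A'$ are $\pi_1$-equivalent,
\item $M(\A)$ and $M(\A')$ are homotopy-equivalent,
\item $M(\cone\A)$ and $M(\cone\A')$ are diffeomorphic.
\end{enumerate}
\end{thm}

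\begin{proof}
Properties (II) and (III) are equivalent by Theorem~\ref{thm:diffeo}, and they imply (I). Assume (I), and set $s=s(\A)$, $N=s-1$ and $a=n-s$. By Proposition~\ref{prop:model}, the complements are homotopy-equivalent to $P[N]$ and $P'[N]$, where $P$ and $P'$ present the same group $G_0$. Both presentations have $a$ generators and $b\leq\binom a2$ relators, and $H_1(G_0)\cong\ZZ^a$ and $H_2(G_0)\cong\ZZ^b$. The assumption on $s$ reads $N\geq a+1$.

If $a\geq3$, then
\[
\binom N2\geq a+\binom a2\geq a+b\qquad\text{and}\qquad\binom{N-1}2\geq\binom a2\geq a,
\]
so Theorem~\ref{thm:presentations} applies. If $a\leq2$, each of the two arrangements has no multiple point, except possibly a single triple point. We can then take for both $P$ and $P'$ a wedge of $a$ circles.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{prop:model}, adding $N$ generic lines multiplies the fundamental group by $\ZZ^N$. The two new arrangements are thus $\pi_1$-equivalent. They have $n+N$ lines and at least $N+1$ components. Since $N\geq n$, we have $N+1\geq\frac{n+N}2+1$, and Theorem~\ref{thm:homotopy} applies.
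\end{proof}

\begin{cor}\label{cor:ZP}
Adding $n$ generic lines to both members of a $\pi_1$-equivalent Zariski pair with $n$ lines produces a homotopy-equivalent Zariski pair.
\end{cor}

\begin{proof}
Let $(\A,\A')$ be the given pair. The new arrangements have isomorphic lattices, and their complements are homotopy-equivalent by Theorem~B. Suppose that a homeomorphism of $\CC\PP^2$ sends the first one onto the second. It preserves the set of lines which contain a multiple point. So it sends $\A$ onto an arrangement which differs from $\A'$ only by the choice of the lines without multiple points. This arrangement can be deformed into $\A'$ with constant lattice. By~\cite{Ran}, $\A$ and $\A'$ then have homeomorphic embeddings, which is a contradiction.
\end{proof}

\section{Diffeomorphic complements in known examples}\label{sec:examples}

\subsection{With different lattices}\mbox{}

Consider the arrangements $\F$ and $\F'$ of six lines defined by
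\[
\F:\ xyz(x+z)(y+z)(x+y+3z)=0,\qquad \F':\ xy(x^2-z^2)(y^2-4z^2)=0.
\]
Each has two triple points and no other multiple point. These points lie on a common line of $\F$, but on no common line of $\F'$. Such a pair goes back to Falk~\cite{Falk}.

\begin{thm}
The arrangements $\F$ and $\F'$ have the following properties.
\begin{enumerate}
\item Their intersection lattices are not isomorphic.
\item Their complements in $\CC\PP^2$ are not homeomorphic.
\item The complements of their cones in $\CC^3$ are diffeomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
The first point has just been observed. It implies the second one, since the homeomorphism type of the complement of a line arrangement determines its lattice~\cite{JY}. Let $W=S^1\vee S^1$, which is a model of three concurrent lines. The arrangement $\F'$ has two components, both with model $W$. The arrangement $\F$ has two components too. One is a single line. The other has model $W\boxtimes W$, by Lemma~\ref{lem:union} with $z=0$ at infinity. By Proposition~\ref{prop:model}, $W\boxtimes W\boxtimes S^1$ is a model of both arrangements, and Theorem~\ref{thm:diffeo} applies.
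\end{proof}

\subsection{With isomorphic lattices}\mbox{}

Two explicit pairs are given in~\cite[Section~2]{GB}. The first is a $\pi_1$-equivalent Zariski pair of 13 complex lines. By Corollary~\ref{cor:ZP}, it extends to a homotopy-equivalent Zariski pair of 26 lines. The second is a homotopy-equivalent Zariski pair of 14 real lines. By Theorem~\ref{thm:diffeo}, the complements of its cones are diffeomorphic.

To obtain cones whose embeddings in $\CC^3$ also differ, we apply the construction of~\cite[Section~1]{GB} to the pair $(\R_1,\R_2)$ of Rybnikov~\cite{Ryb}. These two arrangements of 13 lines have isomorphic lattices, a single component, and non-isomorphic fundamental groups. Place them in general position with respect to each other, and choose lines $\ell_1\in\R_1$ and $\ell_2\in\R_2$ which correspond under an isomorphism of the lattices. Let $\C_j$ be the union of $\R_1$, of $\R_2$, and of two general lines through a general point of $\ell_j$.

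\begin{thm}
The central arrangements $\cone\C_1$ and $\cone\C_2$ of $\CC^3$ have the following properties.
\begin{enumerate}
\item Their intersection lattices are isomorphic.
\item Their complements are diffeomorphic.
\item No homeomorphism of $\CC^3$ sends the first one onto the second.
\end{enumerate}
\end{thm}

\begin{proof}\mbox{}

\noindent$\bullet$ (1): An isomorphism is obtained by exchanging $\R_1$ and $\R_2$, and by matching the two pairs of added lines.\\

\noindent$\bullet$ (2): Let $X$ be a model of $\R_1\cup\R_2$. When $\ell_j$ is sent to infinity, the two added lines become parallel and Lemma~\ref{lem:union} applies. So $X\boxtimes(S^1\vee S^1)$ is a model of both $\C_1$ and $\C_2$. We conclude by Theorem~\ref{thm:diffeo}.\\

\noindent$\bullet$ (3): The planes of a central arrangement of $\CC^3$ are the closures of the connected components of the set where their union is a topological manifold. Such a homeomorphism would thus send planes to planes and induce an isomorphism of lattices. The only component of $\C_1$ with 13 lines is $\R_2$, and that of $\C_2$ is $\R_1$. So the homeomorphism would send $\cone\R_2$ onto $\cone\R_1$, and we would have
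\[
\pi_1(M(\R_1))\times\ZZ\cong\pi_1(M(\R_2))\times\ZZ.
\]
These are the groups of $\R_1$ and $\R_2$ with one generic line added. By Proposition~\ref{prop:model}(3), $\R_1$ and $\R_2$ would then be $\pi_1$-equivalent, contrary to the theorem of Rybnikov.
\end{proof}

\end{document}
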